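# Quotients by complex conjugation for real surfaces not of general type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real surface, not of general type, with $b_1(X)=0$ and with a real point. We split the quotient $Y=X/\mathrm{conj}$ into a connected sum of explicit pieces, making no assumption on $\pi_1(Y)$. A similar splitting is obtained for elliptic surfaces of positive Euler characteristic over a base of any genus. For Kähler surfaces not of general type, we show that $Y$ has a metric of positive scalar curvature exactly when $X$ has a real point or is ruled.

## §1 Introduction

### 1.1. The main results

A *real surface* is a compact connected nonsingular complex surface $X$ with an anti-holomorphic involution $\mathrm{conj}$. The fixed set is denoted by $X_{\mathbb R}$, and $Y=X/\mathrm{conj}$ is a closed oriented smooth 4-manifold. Finashin [F1] proved that $Y\cong\#_m\overline{\mathbb{CP}}{}^2$ if $X$ is rational with $X_{\mathbb R}\ne\varnothing$, or if $X$ is an Enriques surface and $Y$ is simply connected. We remove the condition on $\pi_1(Y)$ and pass to all surfaces that are not of general type. Three kinds of summands are needed.

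* A manifold is *completely decomposable* if it is $S^4$ or a connected sum of copies of $\mathbb{CP}^2$, $\overline{\mathbb{CP}}{}^2$ and $S^2\times S^2$.
* Pao's manifolds $L_n$ and $L_n'$, $n\ge2$, are the two results of surgery on $S^1\times S^3$ along a circle of degree $n$.
* For a link $K\subset S^3$, let $Z_K$ be the double branched covering, with deck involution $\iota$, and put $N_K=(Z_K\times S^1)/(\iota,-1)$. The circle acts on $N_K$ with orbit space $S^3$ and isotropy $\mathbb Z/2$ over $K$. We write $S_K$ for either result of surgery on a free orbit.

We call $K$ a *chain of type* $(m_1,\dots,m_s)$ if $K=K_1\#\dots\#K_s$, where $K_i$ is a two-bridge link of determinant $m_i\ge2$. Here each $K_i$ is joined to its neighbours in the list, along different components if it has two. For $s=0$ we take the unknot, and then $S_K$ is $L_2$ or $L_2'$. For any chain, $S_K$ is a rational homology sphere. Its fundamental group is the link group modulo the squares of meridians, namely
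$$\langle r_0,\dots,r_s\mid r_i^2,\ (r_{i-1}r_i)^{m_i}\rangle .$$

**1.1.1. Theorem.** *Let $X$ be a real surface with $b_1(X)=0$ which is not of general type. The following are equivalent.*

1. *$X_{\mathbb R}\neq\varnothing$, or $X$ is rational.*
2. *$Y$ is diffeomorphic to the connected sum of a completely decomposable manifold and some manifolds $L_n$, $L_n'$ and $S_K$, the links $K$ being chains.*

*If $X$ is rational, or is an Enriques surface with $X_{\mathbb R}\ne\varnothing$, then $Y$ is the connected sum of $S^4$, $L_2$ or $L_2'$ with $\frac12(\chi(X)+\chi(X_{\mathbb R}))-2$ copies of $\overline{\mathbb{CP}}{}^2$.*

All orders $n$ and all types of chains occur (see 4.3).

For a real elliptic fibration $p\colon X\to B$ the summands can be read off from the multiple fibers. Call $p$ *generic* if each singular fiber is either irreducible with one node or a multiple of a nonsingular curve. By Lemma 3.1.1 this can be arranged without changing the smooth type of $(X,\mathrm{conj})$. The set $B_{\mathbb R}-p(X_{\mathbb R})$ consists of circles, the *empty ovals*, and of open arcs, whose closures are the *empty intervals*.

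**1.1.2. Theorem.** *Let $p\colon X\to B$ be a generic real elliptic fibration with $\chi(X)>0$ and $X_{\mathbb R}\ne\varnothing$. Let $g$ be the genus of $B$ and $e$ the number of empty ovals. Then $Y$ is the connected sum of:*

1. *a completely decomposable manifold;*
2. *$g-e$ copies of $S^1\times S^3$;*
3. *$L_n$ or $L_n'$, for each conjugate pair of imaginary fibers of multiplicity $n\geq2$;*
4. *a manifold $S_K$, for each empty interval carrying at least two fibers of even multiplicity. Here $K$ is a chain whose type lists the multiplicities of the multiple fibers strictly between the first and the last even ones;*
5. *one manifold for each empty oval. It is obtained from the part of $Y$ over a collar of the oval by filling the boundary with a bundle of solid tori and doing surgery on a core circle.*

The remaining surfaces are described in 5.2. Together these descriptions give a criterion with no condition on $b_1$.

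**1.1.3. Theorem.** *Let $X$ be a real Kähler surface which is not of general type. Then $Y$ admits a metric of positive scalar curvature if and only if $X_{\mathbb R}\ne\varnothing$ or $X$ has Kodaira dimension $-\infty$.*

**1.1.4. Corollary.** *Among the quotients in Theorem 1.1.1(1) with cyclic fundamental group, homeomorphic ones are diffeomorphic.*

Theorem 1.1.3 fails in general type. If $C$ has genus at least 2 and $\mathrm{conj}$ exchanges the factors of $X=C\times\overline C$, then $X_{\mathbb R}\neq\varnothing$. But $Y$ is diffeomorphic to $\mathrm{Sym}^2C$, which has no metric of positive scalar curvature [L].

We do not decide whether Finashin's theorem extends to surfaces of general type with $p_g=0$; Szabó's homotopy sphere [Sz] is a test case. Nor do we classify the manifolds $S_K$ among themselves.

### 1.2. History of the subject

The subject starts with the Kuiper–Massey diffeomorphism $\mathbb{CP}^2/\mathrm{conj}\cong S^4$. Donaldson [D] treated K3 surfaces, and Akbulut [A] a series of double planes. Finashin, Kreck and Viro [FKV] showed that suitable logarithmic transforms along fibers with real points preserve $Y$. Their argument, replacing a piece $S^1\times D^3$, is used below. Finashin [F2] conjectured that simply connected quotients are completely decomposable, and proved it for further families, including certain double coverings of elliptic surfaces. Finashin and Shustin [FS] found spin counterexamples. The local theory of real Lefschetz fibrations is due to Salepci [Sa].

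Our tools come from the theory of torus and circle actions, developed by Orlik–Raymond [OR], Pao [P] and Fintushel [Fi]. Over a disc, without corners or holes, the fibrations of §2 were classified by Behrens, Cavalcanti and Klaasse [BCK], following Baykur–Kamada [BK] and Hayano [H]. The trade of a node for a corner is taken from Symington [Sy] and Cavalcanti–Klaasse–Witte [CKW]. The walls of 2.2 are a variant of the chart and dessin descriptions of monodromy.

### 1.3. Structure of the paper

In §2 we decompose the total spaces of torus fibrations over surfaces with boundary. In §3 we reduce the quotient of an elliptic surface to such a fibration and prove Theorem 1.1.2. The summands $S_K$ appear in 3.3. Theorem 1.1.1 and its corollary are deduced in §4, and Theorem 1.1.3 in §5.

## §2 Torus fibrations over surfaces with boundary

### 2.1. Definitions

A *slope* on a torus is a primitive homology class up to sign. The *distance* of two slopes is $\Delta(u,v)=|u\cdot v|$.

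A *fibration* is a map from a closed connected oriented 4-manifold $M$ onto a compact connected surface $\Sigma$ with $\partial\Sigma\ne\varnothing$, possibly non-orientable. It is a bundle of affine tori, with the following exceptions.

* Over finitely many interior points, the *nodes*, it has an irreducible Lefschetz fiber with one critical point, compatible with the orientation of $M$. We write $T_u$ for the monodromy around a node with vanishing slope $u$.
* Near $\partial\Sigma$ it is locally modelled on $(z_1,z_2)\mapsto(|z_1|^2,|z_2|^2)$, with either orientation. Thus *corners* divide $\partial\Sigma$ into *edges*, and over each edge one slope collapses. The two slopes at a corner have distance 1.
* Over finitely many disjoint interior discs, the *holes*, $M$ is an arbitrary compact manifold, called a *block*. Its boundary is a torus bundle with monodromy $\pm1$.

Slopes form a local system on the complement of the nodes, holes included. A *block summand* is the total space of a fibration over a disc with two corners, one hole and no nodes.

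Suppose that there are no corners. Run along a boundary circle $C$ with slope $v$ as around a puncture. The monodromy is $\pm T_v^{k(C)}$, where $k(C)$ does not depend on the local orientation of $\Sigma$. Put
$$\mathrm{tw}(M)=\#\{\text{nodes}\}+\sum_Ck(C).$$

**2.1.1. Proposition.** *Suppose that $M$ has a corner or that $\mathrm{tw}(M)\neq0$. Then every loop in a regular fiber is null-homotopic in $M$. Moreover, $M$ is the connected sum of a completely decomposable manifold, $b_1(\Sigma)$ copies of $S^1\times S^3$, and one block summand for each block.*

We use freely that gluing in $D^4$ or $S^1\times D^3$ does not depend on the gluing map (Cerf; Laudenbach–Poénaru [LP]).

A *circle sum* is made by removing tubular neighbourhoods of two circles and identifying the boundaries by a bundle map. Suppose that the circles lie in different manifolds $M_1$ and $M_2$, and that the first is null-homotopic. Its complement is then $M_1\#(D^2\times S^2)$. So the circle sum is the connected sum of $M_1$ and a surgery on the circle in $M_2$.

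### 2.2. Walls

A *triangle* is a set of three slopes with pairwise distance 1. Each pair of slopes at distance 1 lies in exactly two triangles. Joining these gives a tree, the Farey tree.

A *wall system* consists of finitely many disjoint arcs and circles in $\Sigma$, the *walls*, and a parallel triangle on each complementary *region*. We require the following.

* Walls miss the holes and corners. Arcs end on edges or at nodes, and each node is the end of exactly one arc.
* The triangles on the two sides of a wall are distinct and share a pair of slopes, the *label* of the wall.
* Along an edge, the triangles contain the slope of the edge. Near a node, the triangle contains the vanishing slope.

Wall systems exist. The triangles containing a slope $u$ form a line in the tree, on which $T_u$ acts as a unit translation. This gives a wall system near the nodes and near $\partial\Sigma$; on each hole we take any triangle. The tree is contractible, so these data extend to a section of the associated bundle of trees. Make the section transverse to the midpoints of the edges of the tree, and take their preimages as walls.

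**2.2.1. Lemma.** *If there are nodes, then some node can be joined to an edge by an embedded arc along which the vanishing slope and the slope of the edge have distance at most 1.*

*Proof.* Choose a wall system with the fewest circles. Let $x$ be a node and $R$ the region around it. If $R$ meets $\partial\Sigma$, join $x$ to an edge inside $R$. Both slopes belong to the triangle of $R$, and we are done.

Suppose that $R$ misses $\partial\Sigma$. Then every arc wall adjacent to $R$ joins two nodes and has $R$ on both sides. As $\Sigma$ is connected and has boundary, $R$ must also be adjacent to a circle wall $C$.

Let $\alpha$ be the wall ending at $x$. The monodromy around $\alpha$ is $T_uT_{u'}$, with $u,u'$ in the label of $\alpha$, and it preserves the triangle of $R$. Since $T_u^2$ preserves no triangle, $\Delta(u,u')=1$. Hence the monodromy has order 3 on slopes and fixes none of them. It therefore permutes the three slopes of the triangle cyclically.

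Join $C$ to $\alpha$ by an arc in $R$. By letting this arc spiral around $\alpha$, we can make the two labels agree along it. Take the band sum of $C$ and $\alpha$ along this arc, and give the band the second triangle containing the label. The new wall system has fewer circles, a contradiction. ∎

### 2.3. Proof of Proposition 2.1.1

*Removing the nodes.* Take a half-disc neighbourhood of an arc given by Lemma 2.2.1. Its preimage is $S^1\times D^3$ with a 2-handle attached. The attaching circle is the vanishing cycle on a Heegaard torus of $S^1\times S^2$, with framing $-1$ relative to the torus.

If the distance is 1, the handles cancel, and we replace this 4-ball by a corner. If the distance is 0, the preimage is $(S^1\times D^3)\#\overline{\mathbb{CP}}{}^2$. We split off $\overline{\mathbb{CP}}{}^2$ and replace the rest by a plain edge. In the absence of corners, this second move preserves $\mathrm{tw}$. So we may assume that there are no nodes.

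*Cutting.* Let $\gamma$ be an arc with both ends on edges, whose end slopes have distance 1 or 0 along $\gamma$. Its preimage is $S^3$ or $S^1\times S^2$, respectively. Cut along it and cap both sides with $D^4$ (a corner) or with $S^1\times D^3$ (a plain edge). We get one or two fibrations, from which $M$ is recovered by a connected sum or a circle sum.

Any arc wall can serve as $\gamma$, since both end slopes belong to its label. The pieces inherit the remaining walls.

*Creating a corner.* Suppose that there is no corner, so that $\sum k(C)\ne0$. At an end of a wall on an edge with slope $v$, the triangle changes by $T_v^{\pm1}$. Thus $k(C)$ is a signed count of the ends on $C$. If both ends of a wall have the same slope, their signs are opposite, because small loops around the two ends cross the wall in opposite directions.

Hence some wall has end slopes at distance 1. Cutting along it gives pieces with corners. So in all cases a regular fiber lies in a 3-sphere or a 4-ball. This proves the first assertion, and we may assume that $M$ has a corner.

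*Induction.* We use induction on the number of walls, and then on $b_1(\Sigma)$. Cutting along an arc $\gamma$ has one of the following effects.

(a) The distance is 1. Then $M$ is the connected sum of the two pieces, or of the single piece and $S^1\times S^3$. All pieces have corners.

(b) The distance is 0 and $\gamma$ does not separate. The piece $M'$ has a corner, so both circles of the circle sum are null-homotopic. Hence $M$ is the connected sum of $M'$, $S^1\times S^3$ and an $S^2$-bundle over $S^2$.

(c) The distance is 0 and $\gamma$ separates. One piece, $M_1$, has a corner. So $M=M_1\#M_2^+$, where $M_2^+$ is a surgery on the other piece along the circle over a point of the new edge. Let $\{v,w,w'\}$ be the triangle at this point, $v$ being the slope of the edge. Inserting a short edge with slope $w$ or $w'$ replaces $S^1\times D^3$ by $D^2\times S^2$. As $w'=w\pm v$, the two choices differ by the Gluck map of $S^1\times S^2$, so they give both framings. Thus $M_2^+$ is a fibration with corners and with no additional walls.

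If there is an arc wall, we cut along it.

If there are only circle walls, one of them is adjacent to a region containing a corner. Its label contains one of the two slopes at this corner. Push a finger of the circle through the region and across the corresponding edge. The circle becomes an arc wall, and we cut along it.

If there are no walls, every arc has distance at most 1. We cut along non-separating arcs until $\Sigma$ is a disc.

On a disc, an arc enclosing one hole and one corner has distance 1 and splits off a block summand. After all holes are removed, we have a $T^2$-manifold over a polygon with no finite isotropy. It is completely decomposable by [OR]. ∎

## §3 Proof of Theorem 1.1.2

### 3.1. Generic fibrations

**3.1.1. Lemma.** *A relatively minimal real elliptic fibration can be made generic by equivariant deformations over small discs around its critical values. These do not change the smooth type of $(X,\mathrm{conj})$.*

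The new projection is smooth, and is holomorphic for a deformed complex structure near its singular fibers. Nothing more is used in §3, and "generic" is understood in this sense.

*Proof.* We treat a real fiber, with invariant neighbourhood $U\to D$ and real coordinate $t$ on $D$. For a conjugate pair, deform one neighbourhood in the same way and transport the result by $\mathrm{conj}$. By Ehresmann's theorem, a small real deformation of $U$ is equivariantly trivial, compatibly with the projections near $\partial U$. It can therefore be glued back.

Suppose first that the fiber has type ${}_mI_n$ with $m\ge2$, $n\geq1$. The base change $t=s^m$ gives an unramified covering of $U$ whose central fiber is a cycle of $mn$ rational curves. The deck group $\mathbb Z/m$ and a lift of $\mathrm{conj}$ generate a dihedral group $G$. Mark a $G$-invariant set of sections making the central fiber stable. The covering is then induced by an equivariant map $\varphi$ to the Kuranishi space of this pointed curve, on which we may take $G$ to act linearly.

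The subspace fixed by $\mathbb Z/m$ parametrizes deformations of the quotient nodal curve, so it contains smooth curves. Its real points are Zariski dense in it. Adding a small generic $G$-fixed vector to $\varphi$ makes the multiple fiber smooth, and creates only non-multiple singular fibers.

Now let the fiber be non-multiple, and let $\sigma$ be a local section. Relative vanishing gives $R^1p_*\mathcal O(\sigma)=R^1p_*\mathcal O(\bar\sigma)=0$. Hence the real divisor $\sigma+\bar\sigma$ is free over $D$. It presents $U$ as the minimal resolution of a double covering $y^2=f(x_0,x_1;t)$ of $\mathbb{CP}^1\times D$, with $f$ a real quartic form in $x_0,x_1$. The contracted curves are $(-2)$-curves, so the singularities are rational double points.

Adding to $f$ quartic forms with coefficients polynomial in $t$ deforms all these singularities versally. Indeed, their Tjurina algebras are quotients of the ring of $\{f=0\}$, or of $\{\partial f/\partial t=0\}$ if $t$ divides $f$. This curve is finite over $D$, and quartic forms surject onto the sections of $\mathcal O(4)$ on it.

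After a finite surjective base change with smooth source, the family has a simultaneous resolution [Ar]. The construction is canonical, hence real. At a generic real point of the new base, the discriminant of the quartic has only simple roots. All singular fibers are then irreducible with one node. ∎

From now on $p$ is generic, so it has $\chi(X)$ nodal fibers. Choose an invariant fiberwise conformal structure that is the complex one near the singular fibers. It makes the nonsingular fibers affine tori. We shall prove the following.

**3.1.2. Proposition.** *Let $X_{\mathbb R}\ne\varnothing$, and let $\Sigma$ be $B/\mathrm{conj}$ with the empty ovals capped by discs. There is a fibration $M\to\Sigma$ with these properties.*

1. *Its blocks are the neighbourhoods of the imaginary multiple fibers in $Y$, and the parts of $Y$ over collars of the empty ovals.*
2. *$Y$ is obtained from $M$ by connected sums with $\mathbb{CP}^2$ or $\overline{\mathbb{CP}}{}^2$ and by circle sums with the manifolds $N_K$, for the chains in 1.1.2(4). The circles are free orbits in $N_K$, and lie in regular fibers in $M$.*
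3. *Either $M$ has a corner or $\mathrm{tw}(M)=\chi(X)/2$. If $\chi(X)=0$, it has no nodes and no corners.*

### 3.2. Real fibers

On a nonsingular real fiber, $\mathrm{conj}$ has an invariant slope $a$ and an anti-invariant slope $b$, with $\Delta(a,b)=1$ or $2$. If the fiber has no real points, then $\Delta(a,b)=1$ and
$$\mathrm{conj}(x,y)=(x+\tfrac12,-y)$$
in coordinates along $a$ and $b$.

A real node is either a *crossing*, with vanishing slope $b$ and with real points on both sides, or *solitary*, with vanishing slope $a$.

Let $c_1,c_2$ be the actions of $\mathrm{conj}$ on the homology of the real fibers on the two sides of a real node. Identify these fibers along the upper half-circle. The lower half-circle is its mirror image, so $c_1c_2=T_u$, where $u$ is the vanishing slope. Also $c_1T_uc_1=T_u^{-1}$. Therefore
$$c_2=T_u^{-1/2}\,c_1\,T_u^{1/2},\tag{$*$}$$
with the unipotent square root taken in $SL_2(\mathbb Q)$. So $a$ and $b$ jump by $T_u^{-1/2}$. For comparison, a slope that is parallel along an edge jumps by $T_u^{-1}$ along a half-circle enclosing an interior node. At a multiple fiber there is no jump.

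Over the interior of $B/\mathrm{conj}$, the quotient $Y$ is already a fibration. The monodromy along an empty oval commutes with $\mathrm{conj}$ and has determinant 1, so it is $\pm1$. We may thus declare the blocks to be as in 3.1.2(1).

Consider an arc transverse to the boundary, ending at a nonsingular fiber $F$ with real points. Over it lies the mapping cylinder of $F\to F/\mathrm{conj}$, which is a solid torus with meridian $b$. Refibering these solid tori by concentric tori gives an edge with slope $b$.

Next let $F$ be a reduced real singular fiber with real points on both sides. The part of $Y$ over a small half-disc is a regular neighbourhood of $F/\mathrm{conj}$.

* For a multiple fiber, $F/\mathrm{conj}$ is an annulus or a Möbius band. For a crossing, it is a disc with two boundary points identified. The neighbourhood is $S^1\times D^3$, and we replace it by a plain edge.
* For a solitary node, $F/\mathrm{conj}$ is a disc. The neighbourhood is $D^4$, and we replace it by a corner.

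### 3.3. Empty intervals

Let $J$ be an empty interval. Let $V$ be the part of $Y$ over a thin half-disc whose diameter contains $J$ in its interior. The singular fibers inside $J$ are multiple. Each end of $J$ is a solitary node or a multiple fiber. Let $\nu\in\{0,1,2\}$ be the number of nodal ends.

The slope $a$ is parallel over the half-disc. Translations along $a$ extend over the singular fibers and commute with $\mathrm{conj}$. They define a circle action on $V$. To find its orbit space, slice the half-disc by arcs transverse to $J$, so that each slice contains one singular fiber. Over each such arc the orbit space is a disc with two points of isotropy $\mathbb Z/2$.

*An inner fiber of multiplicity $m$.* The model in $X$ is $(D\times T^2)/(\mathbb Z/m)$. The generator rotates $D$ by $2\pi/m$ and translates $T^2$ by an anti-invariant element of order $m$. As there are no real points, this element is $(0,k/m)$.

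The orbit space in $X$ is the solid torus $(D\times S^1)/(\mathbb Z/m)$. On it $\mathrm{conj}$ acts as the standard involution with two fixed arcs, rotating the orbits over them by a half-turn. So the orbit space of the slice is a ball, and the $\mathbb Z/2$-orbits form a rational tangle in it.

If $m$ is odd, all reflections of the dihedral group are conjugate, and both strands cross the slice. If $m$ is even, there are two classes of reflections, and each strand returns to the side where it started. Joining the two ends on each side gives a two-bridge link. Its double branched covering is the solid torus filled along $b$, so its determinant is $m$.

*A nodal end.* The orbit space in $X$ is $D\times S^1$, with the involution $(t,y)\mapsto(\bar t,-y)$. The node is a fixed point of the circle action and lies on one of the two fixed arcs. Beyond the node, the orbits over this arc consist of real points, and their images in $Y$ are free. So we get a ball with two parallel strands. One crosses the slice, and the other stops at a fixed point.

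*A multiple end.* Here the multiplicity is even, since for odd multiplicity the two sides are of the same type. As in 3.2, the slice is $S^1\times D^3$. The action on its boundary has no fixed points and has two exceptional orbits, both with isotropy $\mathbb Z/2$, on the empty side. This action extends to the standard action on $(D^3\times S^1)/(\text{half-turn},-1)\cong S^1\times D^3$. We substitute this model, which does not change $Y$. Its orbit space is a ball with one unknotted strand returning to the empty side.

Thus the orbit space $V^*$ is a ball. The non-free orbits form a link $K$ together with $\nu$ arcs.

Closed components occur exactly when $J$ carries at least two even fibers. They then consist of all the strands between the first and the last even fibers, closed up by one strand from each of those two slices. A single strand of a rational tangle is unknotted. Hence $K$ is a chain of the type stated in 1.1.2(4).

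There are two possibilities for the arcs.

**(i)** *Each arc joins $\partial V^*$ to a fixed point.* Removing a regular neighbourhood of $\partial V^*$ and the arcs leaves a ball containing $K$. Over this ball, $V$ is a Seifert circle bundle. The ball has no real cohomology, so the bundle has a flat connection, with holonomy $-1$ around each meridian of $K$. If $K\neq\varnothing$, it is therefore $N_K$ with a neighbourhood of a free orbit removed.

Replace this part by $S^1\times D^3$ with the free action. The result $V'$ gives back $V$ by a circle sum with $N_K$. The circle is a free orbit of $V'$, and is isotopic into a regular fiber in $\partial V'$. If $K=\varnothing$, put $V'=V$.

If $\nu=0$, then $V'\cong S^1\times D^3$, and we replace it by a plain edge. If $\nu=1$, then $V'$ is a 4-ball around the fixed point, and we replace it by a corner.

If $\nu=2$, then $V'$ is a disc bundle over the sphere lying above an arc between the fixed points. Let $b_1,b_2$ be the edge slopes on the two sides of $J$, and $b_0$ the slope $b$ inside $J$. By $(*)$,
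$$\Delta(b_0,b_i)=1,\qquad \Delta(a,b_i)=2,\qquad b_2=T_a^{-1}b_1,\qquad\Delta(b_1,b_2)=4 .$$
So $\partial V'$ is $L(4,1)$ with one of its orientations. The half-disc with three edges $b_1,b_0,b_2$ is also a disc bundle over $S^2$, with the same oriented boundary. The two bundles are therefore isomorphic.

The only nontrivial isotopy class of diffeomorphisms of $L(4,1)$ is that of complex conjugation [Bo], and it extends over the disc bundle. So we may replace $V'$ by this model with two corners.

**(ii)** *One arc crosses $V^*$, and the other joins two fixed points.* Then $\nu=2$, all multiplicities are odd, and $K=\varnothing$. The first arc is a union of single strands of rational tangles, so it is unknotted. The second can be shrunk into a small ball.

Over the boundary of this small ball the action is free, with the same rational Euler number as on $\partial V$. The Seifert manifold $\partial V$ has two fibers of order 2 and first homology of order 4, so this number is $\pm1$. Hence the sphere over the second arc has self-intersection $\pm1$. Blow it down equivariantly.

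The orbit space of the resulting manifold $V'$ is a ball with an unknotted $\mathbb Z/2$-strand and one isolated fixed point. Over an arc from this point to the strand lies an $\mathbb{RP}^2$, and $V'$ is a disc bundle over it.

Now take a half-disc with one edge, and one interior node of vanishing slope $a$ at distance 2 from the edge slope. By $(*)$, its total space has the same oriented boundary as $V'$. Translations along $a$ give it the same orbit picture, so it too is a disc bundle over $\mathbb{RP}^2$. Both have Euler number $\pm1$, and the oriented boundary determines the sign. Every diffeomorphism of $L(4,1)$ extends over this rational ball [GS, §8.5]. So we may replace $V'$ by this model with one node.

### 3.4. End of the proof

We have constructed $M$ with properties 3.1.2(1) and (2). Nodes and corners of $M$ arise only from nodal fibers of $X$.

Suppose that $M$ has no corner. Then all solitary nodes lie at the ends of intervals of type (ii), and each such pair gives one node of $M$. So does each conjugate pair of imaginary nodes.

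Follow the slope $a$ along a boundary circle $C$ of $\Sigma$. It is parallel except at the crossings. By $(*)$, it jumps at each crossing by half of the amount produced by absorbing an interior node of vanishing slope $b$. Since $a$ returns to itself, $k(C)$ is half the number of crossings on $C$. Hence $\mathrm{tw}(M)=\chi(X)/2$, and Proposition 3.1.2 is proved.

If $\chi(X)>0$, Proposition 2.1.1 applies to $M$, with $b_1(\Sigma)=g-e$. The circles in 3.1.2(2) are null-homotopic in $M$, so the circle sums become connected sums with the manifolds $S_K$.

The block summand of a fiber of multiplicity $n$ is a torus surgery of multiplicity $n$ along the unknotted torus in $S^4$. Such a surgery gives $L_n$ or $L'_n$ ([P], [I]; see also [BK], [H]).

Finally, cut the block summand of an empty oval along an arc parallel to one of its two edges. This removes $D^2\times S^2$ and exhibits the summand as the surgery in 1.1.2(5). ∎

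## §4 Proof of Theorem 1.1.1

### 4.1. Existence of the splitting

A blow-up at a real point preserves $Y$, and a blow-up at a conjugate pair adds $\overline{\mathbb{CP}}{}^2$ [F1, 1.2]. So we may pass to a real minimal model. In non-negative Kodaira dimension this is the usual minimal model.

*Rational surfaces.* The case $X_{\mathbb R}\neq\varnothing$ is [F1, Theorem 1.1.1]. If $X_{\mathbb R}=\varnothing$, Comessatti's list [F1, 2.2.1] leaves only geometrically ruled surfaces, and the base can be chosen without real points. Indeed, on $F_n$ with $n>0$ the exceptional section is real, and on a quadric one of the two factors has no real points.

Hence $Y$ is an $S^2$-bundle over $\mathbb{RP}^2$. It bounds an orientable 5-manifold, the associated $D^3$-bundle, which has one handle of each index $0,1,2$. So $Y$ is $L_2$ or $L_2'$.

*K3 surfaces.* If $X_{\mathbb R}\neq\varnothing$, a hyperkähler rotation makes $\mathrm{conj}$ holomorphic, and $Y$ becomes a rational surface [D]. It is completely decomposable.

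*Enriques surfaces.* If $X_{\mathbb R}\ne\varnothing$, the same rotation identifies $Y$ with the quotient of a real rational surface, possibly without real points [F1, §4]. This case has just been treated. Here, as for rational surfaces, the number of summands $\overline{\mathbb{CP}}{}^2$ follows from $2\chi(Y)=\chi(X)+\chi(X_{\mathbb R})$.

*Kodaira dimension 1.* The elliptic fibration is unique, hence real. As $b_1(X)=0$, we have $g=0$ and $\chi(X)=12(1+p_g)>0$. The only oval is not empty, so $e=0$. Lemma 3.1.1 and Theorem 1.1.2 complete the proof that (1) implies (2).

### 4.2. The converse

Positive scalar curvature is preserved by connected sums and by surgeries on circles in 4-manifolds [GL]. It is therefore preserved by circle sums too, since a circle sum is a connected sum followed by such a surgery.

For a chain $K$, the manifold $Z_K$ is a connected sum of round lens spaces. The involution $\iota$ acts on them by isometries, and the sums are taken at fixed points. The construction of [GL] gives an $\iota$-invariant metric of positive scalar curvature on $Z_K$, and the product metric descends to $N_K$. Thus every manifold in 1.1.1(2) has a metric of positive scalar curvature.

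If $X_{\mathbb R}=\varnothing$, such a metric lifts to $X$. A Kähler surface with a Riemannian metric of positive scalar curvature has Kodaira dimension $-\infty$ [FM], [L]. As $b_1(X)=0$, the surface $X$ is Kähler, and hence rational. ∎

### 4.3. Complements

*Proof of Corollary 1.1.4.* If $\pi_1(Y)$ is cyclic, then $Y$ is $Y_0$, $Y_0\#L_n$ or $Y_0\#L_n'$, with $Y_0$ completely decomposable. The intersection form determines $Y_0$.

If $n$ is odd, a diffeomorphism of $S^1\times S^3$ rotating the second factor exchanges the two framings. If $Y_0$ is odd, they are exchanged by moving the circle across a sphere of odd self-intersection. In the remaining case exactly one of the two manifolds is spin. So $Y$ is determined by its homotopy type. ∎

*All orders and types occur.* On a quadric with real part $S^2$, take a generic real pencil of curves of bidegree $(2,2)$ containing a nonsingular curve with no real points. Blowing up the base points gives an elliptic surface with an empty interval. Using the real local model of 3.3, make logarithmic transforms of multiplicities $2,m_1,\dots,m_s,2$ at consecutive points of this interval. Make also transforms of multiplicity $n$ at a conjugate pair of fibers. The resulting surface has $p_g=b_1=0$. Its quotient has a summand $L_n$ or $L_n'$, and a summand $S_K$ with $K$ of type $(m_1,\dots,m_s)$.

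## §5 Proof of Theorem 1.1.3

Necessity was shown in 4.2. For sufficiency we may again assume that $X$ is real minimal.

### 5.1. Filling flat torus bundles

**5.1.1. Lemma.** *Let $O$ be a compact connected 2-orbifold whose boundary, apart from mirrors, is a non-empty union of circles. Let $W\to O$ be an oriented Seifert fibered 4-manifold with flat torus fibers and a structure group of isometries. Fill each component of $\partial W$ with a bundle of solid tori. The resulting manifold has a metric of positive scalar curvature.*

*Proof.* Take a metric on $O$ with Gaussian curvature $\kappa_0$, and solve the Dirichlet problem $\nabla^2u=\kappa_0-1$, $u|_{\partial O}=0$. Multiplying the metric by $e^{2u}$ gives curvature $\kappa>0$. Near a boundary circle, write the new metric as $dr^2+f(r,s)^2ds^2$, where $r$ is the distance to the boundary.

Choose a connection on $W$ that is flat over a fixed collar, and scale the fibers by a small $\varepsilon$. The scalar curvature is $2\kappa-O(\varepsilon^2)>0$. Over the collar the metric is locally
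$$dr^2+f^2ds^2+h^2d\theta^2+d\phi^2 .$$
Here $\theta\in\mathbb R/2\pi\mathbb Z$ runs along the slope to be collapsed, and $h$ is a constant of order $\varepsilon$. If $h$ is allowed to depend on $r$, the scalar curvature is
$$2\kappa-\frac2h\Big(h''+\frac{f_r}{f}h'\Big).$$

Fix a non-decreasing function $\eta$ that equals $\sin$ on $[0,1]$, is constant on $[2,\infty)$, and satisfies $-\eta''\ge c\,\eta'$ on $[1,\infty)$ for some $c>0$. Put $h=\delta\,\eta(r/\delta)$, choosing $\delta$ so that $h$ takes the former constant value for $r\ge2\delta$. Alter $f$ for $r\le\delta$ so that it is independent of $r$ for $r\le\delta/2$, keeping $f_r=O(1)$ and $\kappa=O(1/\delta)$. The new metric extends smoothly over the filling.

For $r\le\delta$, the term $-h''/h=\delta^{-2}$ dominates the others, which are $O(1/\delta)$. For $r\geq\delta$ and small $\delta$, we have $h''+(f_r/f)h'\le0$ and $\kappa>0$. ∎

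### 5.2. The remaining surfaces

Rational, K3 and Enriques surfaces are covered by §4.

*Elliptic fibrations with $\chi(X)>0$.* Over a collar of an empty oval, the linear parts of the monodromy and of $\mathrm{conj}$ are diagonal with entries $\pm1$ in the basis $a,b$. They preserve a flat metric, so Lemma 5.1.1 applies to the filled block. By Theorem 1.1.2 and 4.2, $Y$ has positive scalar curvature.

*Elliptic fibrations with $\chi(X)=0$.* These include hyperelliptic surfaces, whose Albanese fibration is real. All singular fibers are multiples of nonsingular curves, and the $j$-invariant is constant. So the monodromy and $\mathrm{conj}$ preserve flat metrics on the fibers. By Proposition 3.1.2, $Y$ is obtained from a manifold of Lemma 5.1.1 by circle sums with manifolds $N_K$. We conclude by 4.2.

*Tori.* Take a real point as the origin, and let $T^-\subset X$ be the real 2-dimensional subtorus on which $\mathrm{conj}=-1$. The involution preserves each coset of $T^-$ and acts on it as a point reflection. So $Y$ is an $S^2$-bundle over the 2-torus $X/T^-$. Shrinking round fibers gives positive scalar curvature.

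*Irrational ruled surfaces.* The ruling $X\to B$ is unique, hence real. On a real minimal model, the singular fibers are real and consist of two conjugate curves. They separate the intervals of fibers with real points from the empty intervals [Si].

By [F1, Lemma 3.2.3], whose proof is local, the part of $Y$ over a half-disc around an empty interval is a punctured $\overline{\mathbb{CP}}{}^2\#\overline{\mathbb{CP}}{}^2$. Split these summands off. What remains is an $S^2$-bundle over $B/\mathrm{conj}$, filled along each boundary circle. The filling is $S^1\times(\mathbb{RP}^3-\mathrm{int}\,D^3)$ for an empty oval, and $S^1\times D^3$ otherwise.

If $B_{\mathbb R}=\varnothing$, this is an $S^2$-bundle over a closed surface. Otherwise, using $S^1\times D^3$ everywhere gives the boundary of a $D^3$-bundle over $B/\mathrm{conj}$, which is a connected sum of copies of $S^1\times S^3$. Each empty oval then contributes a circle sum with $S^1\times\mathbb{RP}^3$. In both cases 4.2 gives positive scalar curvature. ∎
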